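\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Quantum States and a Bloch Theorem for the Causal Action]{Quantum States and a Bloch Theorem \\ for Minimizers of the Causal Action}
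\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the quantum structure carried by a minimizer of the causal action is governed by the range of the interaction in time. If second variations decay like the inverse square of the time distance, minimality implies an uncertainty relation and gives rise to a time-independent quantum state of the linearized fields. A minimizer of a causal variational principle with spacetime~$\R^4$ is constructed for which this state is the Minkowski vacuum of the Klein-Gordon field. For interactions of shorter range, minimality forces the symplectic form and the commutator inner product to vanish, so that the bosonic and fermionic Fock spaces degenerate. The fermionic result applies in particular to the regularized Dirac sea.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A {\em causal fermion system} encodes a spacetime and its matter content in a measure~$\rho$ on a set of operators. The physical measures are the minimizers of the {\em causal action} (see Section~\ref{secprelim} or the textbook~\cite{cfs}). A central aim of the theory is to recover quantum field theory from this variational principle.

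The approach developed in~\cite{fockbosonic, dirac, FK} rests on two conserved surface layer integrals. The {\em symplectic form}~$\sigma$ on the linearized fields prescribes the commutation relations, and the {\em commutator inner product} on the wave functions prescribes the anti-commutation relations. Assuming that the first is non-degenerate and the second is positive definite, Finster and Kamran~\cite{FK} constructed a state on the field algebra of the vacuum at any fixed time. They left open how to obtain the algebra of an interacting spacetime and whether the state evolves unitarily. Later, entangled states were described in a limiting case~\cite{mix}, and a Fock space dynamics was obtained from a stochastic model of fluctuating fields~\cite{holographic}.

The minimality of the action plays no role in the positivity of the state in~\cite{FK}. Moreover, it is an assumption that the two forms are non-trivial for a minimizer. In this paper we ask which quantum structure a minimizer itself carries. The answer consists of three results.

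The first result is that {\em minimality implies the uncertainty relation}. For linearized fields~$u$ and~$v$, let~$k_{uv}(t,s)$ be the second derivative~$\nabla_{1,u} \nabla_{2,v} \L$ of the Lagrangian, integrated over space at the times~$t$ and~$s$. Suppose that this kernel decays like~$|t-s|^{-2}$ and that the symplectic form converges absolutely, uniformly in time. We let~$\mu$ be the mean coefficient of the tail, i.e.\ symbolically
\[ k_{uv}(t,s) \approx -\frac{\mu(u,v)}{\pi\,(t-s)^2} \qquad \text{for large~$|t-s|$}\:. \]
We prove that for a minimizer
\begin{equation} \label{uncertain}
\sigma(u,v)^2 \leq \mu(u,u)\: \mu(v,v) \:.
\end{equation}
This is precisely the condition for~$\frac{1}{2}(\mu + i\sigma)$ to be the two-point function of a quantum state (Theorem~\ref{thmstate}). The construction needs no reference vacuum, no group integral and no symmetry of spacetime. The state does not depend on time, and in a static spacetime the dynamics is unitary.

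The second result is that {\em for a shorter range the quantum structure disappears}. If the surface layer integrals converge absolutely and uniformly in time, then the symplectic form and the commutator inner product of a minimizer vanish (Theorems~\ref{thmbose} and~\ref{thmfermi}). For wave packets in homogeneous four-dimensional spacetimes, it suffices that the derivatives of the Lagrangian are integrable (Theorems~\ref{thmbose}~(c) and~\ref{thmhom}). For the regularized Dirac sea we verify all hypotheses: whenever the commutator inner product of a wave packet is non-zero, an arbitrarily small change of the phase of this one wave function lowers the action (Corollary~\ref{cordirac}). Thus, under these decay conditions, the assumptions of~\cite{FK} are incompatible with minimality.

The third result shows that {\em the borderline case occurs}. We construct a minimizer of a causal variational principle with spacetime~$\R^4$ whose state is the Minkowski vacuum of the Klein-Gordon field. Thermal states are obtained in the same way (Theorem~\ref{thmexample}). In this family of examples, the measure is a minimizer if and only if all occupation numbers are non-negative.

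Our method is to let a phase wind slowly from~$0$ to~$2\pi$ as time increases. This is the idea behind Bloch's theorem that ground states carry no current~\cite{bohm, LSM}, with time in the role of the spatial direction (see~\cite{watanabe, bachmann} for recent accounts, the first of which also treats power-law tails). The identity behind Proposition~\ref{prpmod} is a nonlocal form of the ground state representation for Schr\"odinger operators. Inverse square kernels in time are familiar from quantum dissipation~\cite{caldeira}, and the relation between~\eqref{uncertain} and quasi-free states is standard~\cite{kaywald}. The gain from the curvature of the mass shell goes back to Schwartz's counterexample to spectral synthesis~\cite{schwartz}; see also~\cite{goldberg}.

Within the theory of causal fermion systems, the closest works are the following. In~\cite{positive} the positivity of second variations is proven and used to derive a non-negative surface layer integral, which is not conserved. In~\cite{extended} a similar positivity property is found for the wave equation, and solutions with positive commutator inner product are constructed in time strips. In~\cite{noether, dirac} the commutator inner product of the Dirac sea is related to the Dirac current. In~\cite{action} the symplectic form of the Maxwell field is computed in the continuum limit and is found to be of long range. Our results show that, for a minimizer, a long range is necessary.

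Section~\ref{secprelim} fixes the setting and the notion of range. The state is constructed in Section~\ref{secstate}, and the vanishing theorems are proven in Section~\ref{secvanish}. Section~\ref{secexample} contains the examples. In Section~\ref{secoutlook} we discuss the consequences and the limitations of our results.

\section{Preliminaries} \label{secprelim}
\subsection{The Causal Action}
Let~$\H$ be a separable complex Hilbert space and~$n \geq 1$ the spin dimension. We denote by~$\F$ the set of selfadjoint operators of finite rank with at most~$n$ positive and at most~$n$ negative eigenvalues. For~$x,y \in \F$ let~$\lambda_1, \ldots, \lambda_{2n}$ be the non-zero eigenvalues of~$xy$, filled up with zeros. As in~\cite[Section~2.3]{FK}, we treat the boundedness constraint with a Lagrange multiplier~$\kappa \geq 0$. The Lagrangian is then
\begin{equation} \label{lagr}
\L(x,y) = \sum_{i=1}^{2n} |\lambda_i|^2 + \Big( \kappa - \frac{1}{2n} \Big) \Big( \sum_{i=1}^{2n} |\lambda_i| \Big)^2 \:.
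\end{equation}
The action~$\Sact(\rho) = \iint \L \,d\rho\, d\rho$ is minimized at fixed volume and fixed integral of the trace. Spacetime is~$M := \supp \rho$. We assume that~$\rho$ is $\sigma$-finite.

In a {\em causal variational principle}, $\F$ is any smooth manifold and~$\L$ is a symmetric non-negative function. One arrives at this setting by restricting~\eqref{lagr} to a finite-dimensional manifold of operators of constant trace. A measure of infinite volume is a {\em minimizer} if
\begin{equation} \label{minimal}
\Sact(\tilde\rho) - \Sact(\rho) := 2 \iint \L \,d\rho\, d(\tilde\rho-\rho) + \iint \L \,d(\tilde\rho-\rho)\, d(\tilde\rho-\rho) \geq 0
\end{equation}
whenever~$\tilde\rho-\rho$ has finite total variation and total mass zero.

\subsection{Surface Layer Integrals and Their Range}
We fix a Borel function~$T : M \rightarrow \R$, the time function. A {\em strip} is the pre-image of a bounded interval. A kernel~$k : M \times M \rightarrow \C$ is {\em strip integrable} if it is integrable over~$X \times M$ and~$M \times X$ for every strip~$X$. In this case, the push-forward of~$k \,d\rho\,d\rho$ under~$T \times T$ is a locally finite complex measure~$[k]$ on~$\R^2$, whose variables we denote by~$(t,s)$. If~$M=\R \times \R^{d-1}$, it is obtained by integrating over both spatial variables. We set
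\begin{align*}
\Sigma_r(k) &:= [k]\big( \{ t \leq r < s \} \big) \:, \\
N_D(k) &:= \sup_{r \in \R} \,\big| [k] \big| \big( \{ \min(t,s) \leq r < \max(t,s),\; |t-s|>D \} \big) \:.
\end{align*}
The quantity~$\Sigma_r(k)$ is defined whenever~$|[k]|$ is finite on the quadrant~$\{t \leq r<s\}$. It is the surface layer integral of~$k$ at time~$r$, with the spatial integrations carried out first. If~$k(x,y)=-k(y,x)$, then for~$r<r'$
\begin{equation} \label{gauss}
\Sigma_{r'}(k) - \Sigma_r(k) = \int_{\{r<T \leq r'\}} d\rho(x) \int_M d\rho(y)\: k(x,y) \:.
\end{equation}

\begin{Def} A strip integrable kernel~$k$ has {\bf short range} if~$N_0(k)<\infty$ and~$N_D(k) \rightarrow 0$ as~$D \rightarrow \infty$.
\end{Def}

For a Lipschitz function~$f : \R \rightarrow \C$ with~$f' \in L^1$ we put~$V_f(t,s) := \big| \int_t^s |f'| \big|$.

\begin{Lemma} \label{lemmafubini} For every~$D \geq 0$,
\begin{align}
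\iint_{|t-s|>D} V_f \:d|[k]| &\leq \|f'\|_1 \,N_D(k) \:, \label{est1} \\
\iint V_f^2 \:d|[k]| &\leq \|f'\|_1 \big( D\, \|f'\|_\infty\, N_0(k) + \|f'\|_1\, N_D(k) \big) \:. \label{est2}
\end{align}
If~$V_f$ is $|[k]|$-integrable, then
\begin{equation} \label{fubini}
\iint_{t<s} \big( f(s)-f(t) \big)\: d[k] = \int_\R f'(r)\, \Sigma_r(k)\: dr \:.
\end{equation}
If~$k$ has short range and~$f$ is replaced by~$f((\cdot - t_0)/R)$, then the left side of~\eqref{est2} tends to zero as~$R \rightarrow \infty$, uniformly in~$t_0$.
\end{Lemma}
\begin{proof} The relations~\eqref{est1} and~\eqref{fubini} follow from Fubini's theorem. For~\eqref{est2} we estimate one factor~$V_f$ by~$D \|f'\|_\infty$ if~$|t-s| \leq D$ and by~$\|f'\|_1$ otherwise. Rescaling preserves~$\|f'\|_1$ and divides~$\|f'\|_\infty$ by~$R$. Letting first~$R$ and then~$D$ tend to infinity gives the last claim.
\end{proof}

\subsection{Wave Packets}
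Let~$M=\R^d$ with Lebesgue measure and~$T(t,\x)=t$.

\begin{Def} A {\bf curved wave packet} is a vector-valued function
\[ w(t,\x) = \int_{\R^{d-1}} \alpha(\p)\, e^{-iE(\p)t + i \p \x}\: d\p \:, \]
where~$\alpha \in C^\infty_0$, and~$E$ is real and smooth near~$\supp \alpha$ with a Hessian of rank at least two.
\end{Def}
The rank condition holds for~$E=\pm \sqrt{\p^2+m^2}$ if~$m>0$ and~$d \geq 3$, and also, away from~$\p=0$, if~$m=0$ and~$d \geq 4$. By Littman's theorem~\cite{littman}, every curved wave packet satisfies
\begin{equation} \label{littman}
\sup_\x |w(t,\x)| \leq C\,(1+|t|)^{-1} \:.
\end{equation}
Moreover, $\|w(t,\cdot)\|_2$ is independent of~$t$. Consequently~$w \in L^4(\R^d)$.

\begin{Lemma} \label{lemmacurved} Let~$w$ be a curved wave packet and~$G \in L^1(\R^d)$ a matrix-valued function. Then~$k(x,y) = w(x)^\dagger\, G(x-y)\, w(y)$ has short range, and the density of~$[k]$ depends only on~$t-s$.
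\end{Lemma}
\begin{proof} By the Schwarz inequality in the spatial variables, for a strip~$X$ of length~$R$,
\begin{equation} \label{schur}
\int_X dx \int_M dy\: |w(x)|\, |G(x-y)|\, |w(y)| \leq R\, \|G\|_1\, \|w(0,\cdot)\|_2^2 \:,
\end{equation}
and likewise with~$X$ and~$M$ interchanged. By Plancherel's theorem, $[k]$ has the density~$k_0(t-s)$ with
\[ k_0(\tau) = (2\pi)^{d-1} \int d\mathbf{z} \int d\p\; \alpha(\p)^\dagger\, G(\tau,\mathbf{z})\, \alpha(\p)\, e^{iE(\p)\tau - i \p \mathbf{z}} \:. \]
Applying~\eqref{littman} to the $\p$-integral gives~$(1+|\tau|)\, |k_0(\tau)| \leq C \int |G(\tau,\mathbf{z})|\,d\mathbf{z}$. Hence $N_D(k) = \int_{|\tau|>D} |\tau|\, |k_0(\tau)|\,d\tau$ is finite and tends to zero.
\end{proof}

\section{The Quantum State Induced by a Minimizer} \label{secstate}
\subsection{Second Variations and the Symplectic Form}
In this section we consider a causal variational principle with a smooth time function, using the jet formalism of~\cite[Section~2.4]{FK}. A jet~$u$ consists of a function and a vector field along~$M$, and~$\nabla_u$ is the sum of the corresponding multiplication and directional derivative. Jets are never differentiated. Let~$\ell(x) = \int \L(x,y)\, d\rho(y) - \mathfrak{s}$, where the constant~$\mathfrak{s}$ is chosen such that~$\ell$ vanishes on~$M$. We fix a space of test jets which is closed under multiplication by smooth functions and for which the derivatives in
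\begin{gather*}
k_{uv}(x,y) := \nabla_{1,u} \nabla_{2,v} \L(x,y) = k_{vu}(y,x)\:, \\
\delta^2(u,v) := \iint k_{uv}\: d\rho\, d\rho + \int \nabla^2 \ell(u,v)\: d\rho
\end{gather*}
exist. All forms are extended complex bilinearly.

\begin{Def} The measure~$\rho$ is {\bf stable} if~$\delta^2(u,u) \geq 0$ for all real, compactly supported test jets~$u$.
\end{Def}
The form~$\delta^2$ is half the second variation of the action, and in the smooth setting every minimizer is stable~\cite[Theorem~1.1]{positive}. Stability is the only consequence of minimality used in this section.

A test jet~$v$ solves the {\em linearized field equations} if for all test jets~$u$ and all~$x \in M$,
\begin{equation} \label{lfe}
\nabla^2 \ell|_x(u,v) + \int_M k_{uv}(x,y)\: d\rho(y) = 0 \:.
\end{equation}
By a {\em solution space} we mean a real vector space~$\V$ of solutions such that~$k_{uv}$ is strip integrable for all~$u,v \in \V$. The {\em symplectic form} is
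\[ \sigma(u,v) := \Sigma_r(a_{uv}) \qquad \text{with} \qquad a_{uv} := k_{uv}-k_{vu} \:, \]
whenever the right side is defined. Since~$\nabla^2 \ell$ is symmetric, \eqref{lfe} gives~$\int a_{uv}(x,y)\, d\rho(y)=0$. Therefore, by~\eqref{gauss}, $\sigma$ does not depend on~$r$.

\subsection{Modulated Solutions}
We now multiply a solution by a complex function of time. For~$u,v \in \V^\C$ we set
\begin{gather}
B_f(u,v) := -\frac{1}{2} \iint |f(t)-f(s)|^2\: d[k_{uv}] + i \iint_{t<s} \im \big( \overline{f(t)} f(s) \big)\: d[a_{uv}] \:, \label{Bdef} \\
A(f) := \int_\R \im \big( \overline{f} f' \big)\, dt \:. \notag
\end{gather}
Thus~$A(f)$ is twice the oriented area enclosed by the curve~$f$.

\begin{Prp} \label{prpmod} Let~$\rho$ be stable and~$f \in C^\infty_0(\R,\C)$. Then
\[ B_f(\overline{w},w) \geq 0 \qquad \text{for all~$w \in \V^\C$}\:. \]
Moreover, whenever~$\sigma(u,v)$ is defined,
\begin{equation} \label{area}
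\bigg| \iint_{t<s} \im \big( \overline{f(t)} f(s) \big)\: d[a_{uv}] - A(f)\, \sigma(u,v) \bigg| \leq \iint_{t<s} V_f^2 \:d|[a_{uv}]| \:.
\end{equation}
\end{Prp}
\begin{proof} Choose compactly supported smooth functions~$0 \leq \eta_j \leq 1$ on~$M$ which converge pointwise to one. We apply stability to the real and imaginary parts of~$\eta_j f(T)\, w$. By~\eqref{lfe}, the function~$\nabla^2 \ell(\overline{w},w)$ is integrable over strips. Dominated convergence gives
\[ 0 \leq \iint \overline{f(t)} f(s)\: d[k_{\overline{w}w}] + \int |f(T)|^2\, \nabla^2 \ell(\overline{w},w)\: d\rho \:. \]
Using~\eqref{lfe} for both~$w$ and~$\overline{w}$,
\[ -\nabla^2 \ell|_x(\overline{w},w) = \int k_{\overline{w}w}(x,y)\, d\rho(y) = \int k_{\overline{w}w}(y,x)\, d\rho(y) \:. \]
Hence the right side of the above inequality is the $[k_{\overline{w}w}]$-integral of
\[ \overline{f(t)} f(s) - \tfrac{1}{2} |f(t)|^2 - \tfrac{1}{2} |f(s)|^2 = -\tfrac{1}{2}\, |f(t)-f(s)|^2 + i \im \big( \overline{f(t)} f(s) \big) \:. \]
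The last summand is anti-symmetric in~$t$ and~$s$, so this integral equals~$B_f(\overline{w},w)$.

Next, for~$t<s$,
\[ \im \big( \overline{f(t)} f(s) \big) - \int_t^s \im \big( \overline{f} f' \big)\,dr = \int_t^s \im \Big( \big( \overline{f(t)} - \overline{f(r)} \big) f'(r) \Big)\, dr \:, \]
and the right side is bounded by~$V_f(t,s)^2$. Applying~\eqref{fubini} to a primitive of~$\im(\overline{f}f')$ and using that~$\sigma$ is conserved gives~\eqref{area}.
\end{proof}

\subsection{Construction of the State}
\begin{Def} \label{defadm} A solution space~$\V$ is {\bf admissible} if for all~$u,v \in \V$ the kernel~$a_{uv}$ has short range and~$[k_{uv}]$ has a density with
\[ |k_{uv}(t,s)| \leq C_{uv}\, (1+|t-s|)^{-2} \:. \]
\end{Def}
Using the probability densities~$\nu_R(t) = R/(\pi(t^2+R^2))$, we introduce the {\em tail form}
\begin{equation} \label{mudef}
\mu(u,v) := -\pi \lim_{R \rightarrow \infty} \iint (t-s)^2\: k_{uv}(t,s)\: \nu_R(t)\, \nu_R(s)\: dt\, ds \:.
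\end{equation}
The integrals are bounded uniformly in~$R$. If they do not converge, we take the limit along a fixed ultrafilter which contains all half lines~$(R_0,\infty)$. In either case~$\mu$ is a symmetric bilinear form on~$\V$.

Let~$\mathcal{A}$ be the unital $*$-algebra generated by symmetric elements~$\Phi(u)$, linear in~$u \in \V$, with~$[\Phi(u),\Phi(v)] = i \sigma(u,v)$.

\begin{Thm} \label{thmstate} Let~$\rho$ be stable and~$\V$ admissible. Then~$\mu$ is positive semi-definite and
\[ \sigma(u,v)^2 \leq \mu(u,u)\: \mu(v,v) \qquad \text{for all~$u,v \in \V$}\:. \]
There is a quasi-free state~$\omega$ on~$\mathcal{A}$ with
\[ \omega \big( \Phi(u)\, \Phi(v) \big) = \tfrac{1}{2} \big( \mu(u,v) + i \sigma(u,v) \big) \:. \]
This state does not depend on the choice of the origin of time. Every group of symmetries of~$\L$, $\rho$ and~$\V$ which shift~$T$ by constants is unitarily implemented in the GNS representation of~$\omega$.
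\end{Thm}
\begin{proof} We choose
\begin{equation} \label{blaschke}
f_R(t) = \frac{t-iR}{t+iR} - 1 = -\frac{2iR}{t+iR} \:.
\end{equation}
The curve~$f_R$ runs once counterclockwise through a circle of radius one. Direct computation gives
\begin{gather*}
A(f_R) = 2\pi\:, \qquad \|f_R'\|_1 = 2\pi \:, \qquad \|f_R'\|_\infty = 2/R \:, \\
|f_R(t)-f_R(s)|^2 = 4\pi^2\, (t-s)^2\, \nu_R(t)\, \nu_R(s) \:.
\end{gather*}

We first extend Proposition~\ref{prpmod} to~$f_R$. Let~$\eta \in C^\infty_0(\R)$ be equal to one near the origin. As~$j \rightarrow \infty$, the functions~$\eta(t/j) f_R(t)$ converge to~$f_R$ uniformly and in~$L^2$, and their derivatives converge in~$L^1$. The first integral in~\eqref{Bdef} is continuous in~$f \in L^2$ by the bound on~$k_{uv}$. The second integral converges as well, in view of~\eqref{est1} and the identity $\im(\overline{f(t)} f(s)) = \im(\overline{f(t)} (f(s)-f(t)))$. Hence~$B_{f_R}(\overline{w},w) \geq 0$. The proof of~\eqref{area} applies to~$f_R$ without change.

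The first summand of~$B_{f_R}(u,v)$ is $2\pi$ times the expression whose limit is taken in~\eqref{mudef}. The second summand tends to~$2\pi i\, \sigma(u,v)$ by~\eqref{area} and Lemma~\ref{lemmafubini}. Therefore
\begin{equation} \label{Wlimit}
\mu(u,v) + i \sigma(u,v) = \frac{1}{2\pi} \lim_{R \rightarrow \infty} B_{f_R}(u,v) \:.
\end{equation}
Taking~$w=\lambda u + iv$ with real~$\lambda$, we conclude that
\[ \lambda^2\, \mu(u,u) - 2 \lambda\, \sigma(u,v) + \mu(v,v) \geq 0 \:. \]
This proves the inequalities. They are equivalent to the existence of the quasi-free state; see~\cite[Section~3.2]{kaywald}.

For every fixed~$c$ we have~$\|\nu_R(\cdot-c) - \nu_R\|_1 \rightarrow 0$. Thus~$\mu$ is unchanged if~$T$ is replaced by~$T+c$, and so is~$\sigma$. A symmetry which shifts~$T$ therefore induces an automorphism of~$\mathcal{A}$ which preserves~$\omega$. Such automorphisms act unitarily on the GNS Hilbert space and fix the cyclic vector.
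\end{proof}

By~\eqref{Wlimit}, the two-point function is the action needed to modulate a solution once around a circle. Its positivity is the minimality of the action. The theorem also shows that the exponent in Definition~\ref{defadm} is critical: if~$(t-s)^2\, k_{uu}(t,s)$ tends to zero uniformly as~$|t-s| \rightarrow \infty$, then~$\mu(u,u)=0$, so that~$\Phi(u)$ commutes with all fields.

\section{Vanishing Theorems} \label{secvanish}
\subsection{The Symplectic Form}
We remain in the setting of Section~\ref{secstate}.

\begin{Thm} \label{thmbose} Let~$\rho$ be stable.
\begin{itemize}
\item[(a)] If~$w \in \V^\C$ and~$k_{\overline{w}w}$ has short range, then~$\sigma(\overline{w},w)=0$. In particular, $\sigma$ vanishes on~$\V$ if all the kernels~$k_{uv}$ have short range.
\item[(b)] Assume that, for a pointwise norm on the jets, $|k_{uv}(x,y)| \leq K_0(x,y)\, |u(x)|\, |v(y)|$, where~$K_0$ is symmetric, vanishes for~$|T(x)-T(y)|>D$ and satisfies $\int K_0(x,y)\,d\rho(y) \leq c_0$. Let~$u,v$ be solutions which are square integrable over strips. Then, with a universal constant~$C$, for every strip~$X$ of length~$R+2D$,
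\begin{equation} \label{growth}
|\sigma(u,v)| \leq \frac{C c_0 D^2}{R^2}\: \|u\|_{L^2(X)}\, \|v\|_{L^2(X)} \:.
\end{equation}
\item[(c)] Assume that~$M=\R^d$ and~$k_{uv}(x,y) = u(x)^T K(x-y)\, v(y)$ with a matrix-valued function~$K \in L^1(\R^d)$. Then~$\sigma(\overline{w},w)=0$ for every curved wave packet~$w$ which solves the linearized field equations.
\end{itemize}
\end{Thm}
\begin{proof} The number~$i \sigma(\overline{w},w)$ is real, and~$A(\overline{f})=-A(f)$. Applying Proposition~\ref{prpmod} to~$f$ and to~$\overline{f}$, we obtain
\begin{equation} \label{key}
|A(f)|\: |\sigma(\overline{w},w)| \leq \frac{3}{2} \iint V_f^2\: d|[k_{\overline{w}w}]| \:.
\end{equation}
We fix~$f_0 \in C^\infty_0((0,1),\C)$ with~$A(f_0) \neq 0$ and choose~$f=f_0((\cdot-t_0)/R)$. Then $A(f)=A(f_0)$.

In case~(a), the right side of~\eqref{key} tends to zero as~$R \rightarrow \infty$ by Lemma~\ref{lemmafubini}. The second claim follows from~$\sigma(\overline{w},w)=2i\sigma(u,v)$ for~$w=u+iv$. Part~(c) follows from~(a) and Lemma~\ref{lemmacurved}.

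In case~(b) we choose~$t_0$ such that~$X$ corresponds to~$[t_0-D,t_0+R+D]$, and set~$w=\lambda u + i v/\lambda$ with~$\lambda>0$. Only pairs of points in~$X$ contribute to~\eqref{key}, and for them~$V_f \leq D \|f_0'\|_\infty/R$. By the Schur test, the right side of~\eqref{key} is at most a universal constant times
\[ c_0 D^2 R^{-2} \big( \lambda^2 \|u\|^2_{L^2(X)} + \lambda^{-2} \|v\|^2_{L^2(X)} \big) \:. \]
Minimizing over~$\lambda$ gives~\eqref{growth}.
\end{proof}

Part~(b) concerns interactions of finite range, the case for which Green's operators are constructed in~\cite{linhyp}. It shows that~$\sigma$ vanishes on all solutions whose $L^2$-norms on strips of length one are bounded. A non-trivial symplectic form therefore requires solutions which grow in time. This rules out a vacuum in the following sense.

\begin{Corollary} \label{corvacuum} In the setting of Theorem~\ref{thmbose}~(b), let~$G$ map compactly supported sources to solutions which are square integrable over strips. Assume that the sources supported in any strip of length one are dense in~$L^2$ of this strip. As in~\cite[Section~4.7]{FK}, consider symmetric field operators with
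\[ [\hat\Phi(g),\hat\Phi(h)] = i\, \la g, Gh \ra_{L^2} = i\, \sigma(Gg,Gh) \:. \]
If there is a state with~$\omega(\hat\Phi(g)^2) \leq C \|g\|_{L^2}^2$ for all sources~$g$ supported in a strip of length one, then all field operators commute.
\end{Corollary}
\begin{proof} For such~$g$, the Schwarz inequality for~$\omega$ gives
\[ |\la g, Gh \ra_{L^2}|^2 \leq 4\, \omega(\hat\Phi(g)^2)\, \omega(\hat\Phi(h)^2) \leq C_h \|g\|_{L^2}^2 \:. \]
Thus every solution~$Gh$ has bounded $L^2$-norms on strips of length one. Now let~$R \rightarrow \infty$ in~\eqref{growth}.
\end{proof}

\subsection{The Commutator Inner Product}
We return to causal fermion systems with the Lagrangian~\eqref{lagr}. Let~$u \in \H$ be a unit vector and~$U_\vartheta = \exp(i \vartheta\, |u\ra\la u|)$. We set
\[ \varphi(x,y;\vartheta) := \L\big( U_\vartheta\, x\, U_\vartheta^{-1}, y \big) - \L(x,y) \:,\qquad j(x,y) := \partial_\vartheta \varphi(x,y;0) \:. \]
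The function~$\varphi$ is continuous and $2\pi$-periodic in~$\vartheta$. Unitary invariance gives~$\varphi(y,x;\vartheta) = \varphi(x,y;-\vartheta)$, so~$j$ is anti-symmetric. The {\em commutator inner product} is the Noether charge
\[ \la u|u \ra^r := 2\, \Sigma_r(j) \]
(see~\cite[Section~3]{dirac}). On the physical wave functions, this is the inner product which enters the anti-commutation relations in~\cite[Sections~2.10 and~4.1]{FK}.

Let~$\theta$ be a real Borel function on~$M$ which vanishes outside a subset of a strip of finite volume. The corresponding {\em twist} is the push-forward~$\rho_\theta$ of~$\rho$ under~$x \mapsto U_{\theta(x)}\, x\, U_{\theta(x)}^{-1}$. It multiplies the wave function of~$u$ by a phase and leaves the wave functions of all vectors orthogonal to~$u$ unchanged. It also preserves the volume and the trace of every point. The action changes by
\begin{equation} \label{twist}
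\Sact(\rho_\theta) - \Sact(\rho) = \iint \varphi\big( x,y;\theta(x)-\theta(y) \big)\: d\rho(x)\, d\rho(y) \:.
\end{equation}
For a minimizer this quantity is non-negative.

\begin{Def} The vector~$u$ is {\bf regular} if~$j$ exists almost everywhere and the kernels
\[ e_\delta(x,y) := \sup_{0<|\vartheta| \leq \delta} \big| \vartheta^{-1} \varphi(x,y;\vartheta) - j(x,y) \big| \qquad (0<\delta \leq \infty) \]
have the following properties: $|j|+e_\infty$ has short range, and~$N_0(e_\delta) \rightarrow 0$ as~$\delta \rightarrow 0$.
\end{Def}
For example, $u$ is regular if~$|\partial_\vartheta \varphi| + |\partial_\vartheta^2 \varphi|$ is bounded, uniformly in~$\vartheta$, by a kernel of short range.

\begin{Thm} \label{thmfermi} If~$u$ is regular and no twist decreases the action, then~$\la u|u \ra^r=0$ for all~$r$.
\end{Thm}
\begin{proof} Let~$\theta_0$ be a real Borel function on~$\R$ which takes values in~$2\pi\Z$ outside a bounded interval, and let~$X$ be the corresponding strip. We claim that
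\begin{equation} \label{twistT}
\iint \varphi\big( x,y;\theta_0(T(x))-\theta_0(T(y)) \big)\: d\rho(x)\, d\rho(y) \geq 0 \:.
\end{equation}
Indeed, exhaust~$X$ by sets of finite volume and apply~\eqref{twist} to the function which equals~$\theta_0 \circ T$ on such a set and zero elsewhere. By periodicity, the integrands converge pointwise to that of~\eqref{twistT}. They are bounded by~$\pi (|j|+e_\infty)$ and vanish unless~$x$ or~$y$ lies in~$X$. Dominated convergence gives the claim.

We first choose~$\theta_0$ as~$\varepsilon$ times the characteristic function of~$(r,r']$. By dominated convergence and~\eqref{gauss}, the left side of~\eqref{twistT} is~$\varepsilon\, (\la u|u \ra^{r'} - \la u|u \ra^r) + o(\varepsilon)$. Since~$\varepsilon$ can have either sign, $J:=\la u|u \ra^r$ is independent of~$r$.

Next we choose
\begin{equation} \label{ramp}
\theta_0(t) = \pm 2\pi\, \min \Big( 1, \max \Big( 0, \frac{t-t_0}{R} \Big) \Big)
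\end{equation}
and set~$\vartheta = \theta_0(t)-\theta_0(s)$. By~\eqref{fubini} and the anti-symmetry of~$j$,
\begin{equation} \label{linear}
\iint \vartheta\: d[j] = -2 \int \theta_0'(r)\, \Sigma_r(j)\: dr = \mp 2\pi J \:.
\end{equation}
Moreover, $|\varphi - \vartheta j| \leq |\vartheta|\, e_{|\vartheta|}$, and~$|\vartheta| \leq 2\pi D/R$ if~$|t-s| \leq D$. Combining~\eqref{twistT}, \eqref{linear} and~\eqref{est1} for both signs, we obtain
\[ |J| \leq N_0\big( e_{2\pi D/R} \big) + N_D(e_\infty) \:. \]
We let~$R \rightarrow \infty$ and then~$D \rightarrow \infty$.
\end{proof}

\subsection{Homogeneous Spacetimes}
In a homogeneous spacetime, the dispersion of the waves replaces the short range assumption, and only arbitrarily small variations are needed.

We endow~$\C^{2n}$ with an inner product of signature~$(n,n)$, given by a diagonal matrix with entries~$\pm 1$, and denote the corresponding adjoint by a star. A {\em homogeneous system} is given by bounded operators~$\Psi(x) : \H \rightarrow \C^{2n}$, continuous in~$x \in \R^d$, such that
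\[ -\Psi(x)\, \Psi(y)^* = P(x-y) \]
depends only on~$x-y$. We identify~$x \in \R^d$ with the operator~$-\Psi(x)^* \Psi(x)$ and let~$\rho$ be Lebesgue measure. Then~$\L(x,y) = \Lambda(P(x-y))$, where~$\Lambda(P)$ denotes the expression~\eqref{lagr} formed of the eigenvalues of~$PP^*$ (see~\cite[Section~2.5]{FK}). Writing~$\psi(x)=\Psi(x)u$, we have
\begin{equation} \label{phihom}
\varphi(x,y;\vartheta) = \Lambda\big( P(x-y) + Z \big) - \Lambda\big( P(x-y) \big) \quad \text{with} \quad Z = (1-e^{-i\vartheta})\, \psi(x)\, \psi(y)^* \:.
\end{equation}
We impose two conditions, in which~$|\cdot|$ denotes the operator norm.
\begin{itemize}
\item[(H1)] $\Lambda$ is differentiable at~$P(\xi)$ for almost all~$\xi$.
\item[(H2)] There are~$g \in L^1(\R^d)$ and~$c>0$ such that for all~$\xi$ and all matrices~$Z$,
\[ \big| \Lambda(P(\xi)+Z) - \Lambda(P(\xi)) \big| \leq g(\xi)\, |Z| + c\, |Z|^4 \:. \]
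\end{itemize}

\begin{Thm} \label{thmhom} Assume that~{\rm (H1)} and~{\rm (H2)} hold and that~$\psi$ is a curved wave packet. Then~$J=\la u|u \ra^r$ is well-defined and independent of~$r$. If~$J \neq 0$, then for every~$\varepsilon>0$ there is a twist~$\theta \in C^\infty_0(\R^d)$ which moves every spacetime point by less than~$\varepsilon$ in operator norm and strictly decreases the action.
\end{Thm}
\begin{proof} We write the derivative of~$\Lambda$ at~$P(\xi)$ as~$Z \mapsto \re \Tr(G(\xi) Z)$. By~(H2), this functional has norm at most~$g(\xi)$, so~$G \in L^1$. The part of~\eqref{phihom} which is linear in~$Z$ is
\[ \re \big( (1-e^{-i\vartheta})\, q(x,y) \big) \qquad \text{with} \qquad q(x,y) = \psi(y)^*\, G(x-y)\, \psi(x) \:. \]
In particular, $j=-\im q$. By Lemma~\ref{lemmacurved}, applied to~$\overline{q}$, the kernel~$q$ has short range and~$[q]$ is invariant under time translations. This proves the first claim.

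Let~$J \neq 0$. We choose~$\theta_0$ as in~\eqref{ramp} with the sign of~$J$, and let~$X$ be the strip of the times~$[t_0,t_0+R]$. Then~$Z$ vanishes unless~$x$ or~$y$ lies in~$X$. Since~$|1-e^{-i\vartheta}-i\vartheta| \leq \vartheta^2/2$, the relation~\eqref{linear} yields
\[ \iint \re \big( (1-e^{-i\vartheta})\, q \big)\: dx\,dy \leq -2\pi |J| + \frac{1}{2} \iint V_{\theta_0}^2\: d|[q]| \:. \]
By Lemma~\ref{lemmafubini} we can fix~$R$ so large that the right side is at most~$-\pi |J|$ for all~$t_0$.

It remains to estimate the nonlinear part of~\eqref{phihom}. We do so for~$t_0 \rightarrow \infty$. We have~$|Z| \leq 2\, |\psi(x)|\, |\psi(y)|$, and thus
\[ |Z| \leq \delta := 2\, \|\psi\|_\infty \sup_X |\psi| \:, \]
which tends to zero by~\eqref{littman}. Let~$g_\delta(\xi)$ be the smallest non-negative number with
\[ \big| \Lambda(P(\xi)+Z) - \Lambda(P(\xi)) - \re \Tr(G(\xi) Z) \big| \leq g_\delta(\xi)\, |Z| + c\, |Z|^4 \qquad \text{for all~$|Z| \leq \delta$} \:. \]
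Then~$g_\delta \leq 2g$ by~(H2), and~$g_\delta \rightarrow 0$ almost everywhere by~(H1). Hence~$\|g_\delta\|_1 \rightarrow 0$. Using~\eqref{schur}, the integral of the nonlinear part is bounded by
\[ 4R\, \|g_\delta\|_1\, \|\psi(0,\cdot)\|_2^2 + 32\,c\, \|\psi\|^4_{L^4(X)}\, \|\psi\|^4_{L^4(\R^d)} \:, \]
which tends to zero as~$t_0 \rightarrow \infty$. Therefore the left side of~\eqref{twistT} is negative for large~$t_0$.

We now approximate~$\theta_0 \circ T$ almost everywhere on~$X$ by smooth functions~$\theta$ with compact support in the interior of~$X$. By~(H2), $|\varphi|$ is bounded for all~$\vartheta$ by
\[ 2 g(x-y)\, |\psi(x)|\, |\psi(y)| + 16\,c\, |\psi(x)|^4\, |\psi(y)|^4 \:, \]
which is strip integrable. By periodicity and dominated convergence, \eqref{twist} is negative for some such~$\theta$. Finally, the twist changes~$\Psi(x)$ by an operator of norm at most~$2|\psi(x)|$, and~$\|\Psi(x)\|^2=|P(0)|$. Hence every point is moved by at most~$4\, |P(0)|^{1/2} \sup_X |\psi|$, which is less than~$\varepsilon$ for large~$t_0$.
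\end{proof}

\subsection{The Regularized Dirac Sea}
The Minkowski vacuum of spin dimension two with masses~$m_1,\ldots,m_N>0$ and regularization length~$\varepsilon_0>0$ is the homogeneous system with
\begin{equation} \label{sea}
P(\xi) = \sum_{l=1}^N \int \frac{d^3\p}{(2\pi)^4\, 2E_l}\: (\slashed{p}+m_l)\, e^{-\varepsilon_0 E_l}\, e^{-ip\xi} \:,\qquad p=(-E_l,\p) \:,
\end{equation}
where~$E_l=\sqrt{\p^2+m_l^2}$ (see~\cite[Section~1.2]{cfs}). Its Hilbert space is the direct sum of the spaces~$\H_l$ of negative-energy Dirac solutions of mass~$m_l$. Let~$\mathcal{D}_l \subset \H_l$ be the dense subspace of solutions whose momentum distribution is smooth and compactly supported.

\begin{Corollary} \label{cordirac} For all masses, all~$\varepsilon_0>0$ and all~$\kappa \geq 0$, the conclusion of Theorem~\ref{thmhom} holds for every unit vector~$u \in \mathcal{D}_l$. Thus, if the regularized Dirac sea is a local minimizer under twists, its commutator inner product vanishes identically on every~$\mathcal{D}_l$.
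\end{Corollary}

The difficulty is~(H2), because eigenvalues are in general only H\"older continuous. We write~$\Lambda_0(A)$ for the expression~\eqref{lagr} formed of the eigenvalues of a $2n \times 2n$-matrix~$A$.

\begin{Lemma} \label{lemmalip} If~$A$ is annihilated by a polynomial of degree two, then for every matrix~$B$,
\[ \big| \Lambda_0(A+B) - \Lambda_0(A) \big| \leq C\, \big( |A|+|B| \big)\, |B| \:, \]
where~$C$ depends only on~$n$ and~$\kappa$.
\end{Lemma}
\begin{proof} By homogeneity we may assume that~$|A|+|B|=1$. We have~$(A-a)(A-b)=0$ with eigenvalues~$a,b$ of~$A$ (taking~$a=b$ if~$A$ is a multiple of the identity), ordered such that~$|b| \leq |a| \leq 1$. Set~$\delta=|a-b|$. For~$0 \leq t \leq 1$, the matrix~$(A+tB-a)(A+tB-b)$ has norm at most~$5|B|$. Hence every eigenvalue~$z$ of~$A+tB$ satisfies~$|z-a|\,|z-b| \leq 5|B|$. Its distance from~$\{a,b\}$ is thus at most~$\sqrt{5|B|}$ and at most~$10|B|/\delta$.

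We pair the eigenvalues~$z_i$ of~$A+B$ with the eigenvalues~$z_i^0$ of~$A$ and set~$\eta=\max |z_i-z_i^0|$. If~$\delta > 2\sqrt{5|B|}$, then by continuity in~$t$ there is a pairing with~$\eta \leq 10|B|/\delta$. Otherwise every pairing has~$\eta \leq 3\sqrt{5|B|}$. In both cases
\[ \eta\, (\eta+\delta) \leq 75\, |B| \:. \]

Let~$F(z)$ be the right side of~\eqref{lagr} as a function of the eigenvalues. If~$|a| \leq 4(\eta+\delta)$, then
\[ |F(z)-F(z^0)| \leq C\, (|a|+\eta)\, \eta \leq C' |B| \:. \]
Otherwise all~$z_i$ and~$z_i^0$ lie in the disc of radius~$\eta+\delta<|a|/4$ around~$a$. On the corresponding polydisc, $F$ is smooth and its Hessian is bounded by a constant depending only on~$n$ and~$\kappa$. By symmetry, its differential at~$(a,\ldots,a)$ has the form~$h \mapsto \re(\gamma \sum_i h_i)$ with~$|\gamma| \leq C$. Since~$\sum_i (z_i-z_i^0) = \Tr B$, we obtain
\[ |F(z)-F(z^0)| \leq C\, |\Tr B| + C\, \eta\,(\eta+\delta) \leq C' |B| \:. \qedhere \]
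\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordirac}] The wave function of~$u \in \mathcal{D}_l$ is a curved wave packet, so it remains to verify~(H1) and~(H2).

The kernel~\eqref{sea} has the form~$P=\slashed{v}+\beta$ with~$v \in \C^4$ and~$\beta \in \C$. For~$A=PP^*$ and~$\tau=\frac{1}{4}\Tr A$ we get
\[ A-\tau = \tfrac{1}{2}\, [\slashed{v},\slashed{\bar{v}}] + \big( \bar\beta\, \slashed{v} + \beta\, \slashed{\bar{v}} \big) \:. \]
The two summands anti-commute, and their squares are multiples of the identity. Hence~$(A-\tau)^2=\Delta$ with a scalar~$\Delta$. Applying Lemma~\ref{lemmalip} with~$B=PZ^*+ZP^*+ZZ^*$ gives
\[ \big| \Lambda(P+Z)-\Lambda(P) \big| \leq C\, \big( |P|+|Z| \big)^3\, |Z| \leq C' \big( |P|^3\, |Z| + |Z|^4 \big) \:. \]
The entries of~$P$ are sums of solutions of massive Klein-Gordon equations with Schwartz initial data. Therefore~$\|P(t,\cdot)\|_2$ is bounded and~$\|P(t,\cdot)\|_\infty \leq C(1+|t|)^{-3/2}$ (see~\cite[Section~7.2]{hormander}). It follows that~$|P|^3 \in L^1(\R^4)$, proving~(H2).

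At the origin, $P(0)=\beta-v_0 \gamma^0$ with~$v_0>\beta>0$. Thus~$A$ has the two different non-zero eigenvalues~$(v_0 \pm \beta)^2$, so that~$\Delta$ and~$\tau^2-\Delta$ are non-zero at~$\xi=0$. These functions are real analytic in~$\xi$ and hence non-zero almost everywhere. Consequently, for almost all~$\xi$ the matrix~$A$ is diagonalizable and invertible.

At such a matrix, $\Lambda_0$ is differentiable. Namely, let~$a$ be an eigenvalue of multiplicity~$k$. Using the Riesz projection, the eigenvalues~$z_i$ of~$A+B$ near~$a$ are those of a $k \times k$-matrix~$a+B_a$, where~$B_a=O(|B|)$ is analytic in~$B$. For~$p=1,2$ this gives
\[ \sum_i |z_i|^p = k\, |a|^p + p\, |a|^{p-2} \re \big( \bar{a} \Tr B_a \big) + O(|B|^2) \:. \]
This proves~(H1). The last claim of the corollary follows by polarization.
\end{proof}

\section{A Minimizer whose State is the Minkowski Vacuum} \label{secexample}
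Let~$d \geq 2$ and~$m,\varepsilon>0$, and set~$E=\sqrt{\p^2+m^2}$. Let~$\n(\p)$ be a real, even and smooth function, which is bounded together with all its derivatives. We define a real and even function~$K$ on~$\R^d$ by its Fourier transform
\[ \hat{K}(p_0,\p) = \chi\, \big( (1+2\n)\, |z| - z + z^2 \big) \:,\qquad z = p_0^2-E^2\:,\quad \chi = e^{-\varepsilon^2 (p_0^2+\p^2)} \:, \]
normalized by~$K(x)=(2\pi)^{-d} \int \hat{K} e^{-ipx}\,dp$. On~$\F=\R^d \times (-1,1)$ we consider the smooth Lagrangian
\begin{equation} \label{Lex}
\L\big( (x,\zeta),(y,\zeta') \big) = \frac{1}{2} \big( K(x-y) + \zeta \zeta' \big)^2 + \frac{17}{16}\, e^{-4|x-y|^2} \:,
\end{equation}
where~$|x-y|$ is the Euclidean norm. Let~$\rho$ be Lebesgue measure on~$M=\R^d \times \{0\}$.

We let~$\V$ be the space of jets~$u(x)\, \partial_\zeta$, where~$u$ is a real solution of the Klein-Gordon equation whose unitary spatial Fourier transform is
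\[ \tilde{u}(t,\p) = \alpha_u(\p)\, e^{-iEt} + \overline{\alpha_u(-\p)}\, e^{iEt} \qquad \text{with} \qquad \alpha_u \in C^\infty_0(\R^{d-1} \setminus \{0\}) \:. \]
We write~$\chi_0(\p)=\chi(E,\p)$.

\begin{Thm} \label{thmexample} The measure~$\rho$ is a minimizer if and only if~$\n \geq 0$. In this case the following statements hold.
\begin{itemize}
\item[(a)] $\V$ is an admissible solution space, the limit~\eqref{mudef} exists, and
\begin{equation} \label{twopoint}
\mu(u,v) + i\sigma(u,v) = 4 \int E\, \chi_0\, \Big( (1+\n)\, \overline{\alpha_u}\, \alpha_v + \n\, \alpha_u\, \overline{\alpha_v} \Big)\, d\p \:.
\end{equation}
\item[(b)] The Lagrangian~\eqref{Lex} is the causal Lagrangian~\eqref{lagr} with~$n=2$ and~$\kappa=\frac{1}{4}$, restricted to a $(d+1)$-dimensional manifold of operators of rank four and constant non-zero trace.
\item[(c)] If~$d=2$, then~$K \in L^1$.
\end{itemize}
\end{Thm}

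After the rescaling~$\alpha \mapsto \sqrt{\chi_0}\, \alpha$, which is a smearing on the scale~$\varepsilon$, the imaginary part of~\eqref{twopoint} is the usual symplectic form~$\int (u\, \partial_t v - v\, \partial_t u)\, d\x$. The state is then the quasi-free state with occupation numbers~$\n$. For~$\n=0$ it is the Minkowski vacuum, and for~$\n=(e^{\beta E}-1)^{-1}$ it is the thermal state of inverse temperature~$\beta$. Part~(c) shows that rank two cannot be replaced by rank one in Theorem~\ref{thmbose}~(c).

\begin{proof} Since~$K \in L^2$, the integral of~$\L$ against~$\rho$ is finite and constant on~$\F$. Thus the first term in~\eqref{minimal} vanishes, and~$\ell \equiv 0$. If~$\n \geq 0$, then~$\hat{K} \geq 0$. By the Schur product theorem, $\L$ is a bounded positive definite kernel, so the second term in~\eqref{minimal} is non-negative.

Conversely, moving~$(x,0)$ to~$(x,\lambda u(x))$ with~$u \in C^\infty_0$ changes the action by
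\[ \lambda^2 \iint u(x)\, K(x-y)\, u(y)\, dx\,dy + O(\lambda^4) \:. \]
If~$\n$ is negative somewhere, then~$\hat{K}<0$ on an open set where~$z$ is small and positive. Hence the leading term is negative for some~$u$.

From now on let~$\n \geq 0$. For jets in the $\zeta$-direction, $k_{uv}(x,y)=u(x) K(x-y) v(y)$. This kernel vanishes if instead the first jet is scalar or tangential to~$M$. Thus~\eqref{lfe} reduces to~$K*v=0$.

Since~$\hat{K} \in H^1$, we have~$(1+|t|) K \in L^2$. For~$v \in \V$ the norm~$\|v(t,\cdot)\|_2$ is bounded, so the Schwarz inequality shows that~$|K|*|v|$ is bounded. Every~$u \in \V$ is integrable over strips. Therefore~$k_{uv}$ is strip integrable. Moreover, $K*v=0$ because~$\hat{K}$ vanishes on the mass shell.

The reduced kernel is
\[ k_{uv}(t,s) = \int \overline{\tilde{u}(t,\p)}\, \tilde{K}(t-s,\p)\, \tilde{v}(s,\p)\, d\p \:,\qquad \tilde{K}(\tau,\p) = \int \hat{K} e^{-ip_0\tau}\, \frac{dp_0}{2\pi} \:, \]
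and it is bounded. The derivative~$\partial_{p_0}^2 \hat{K}$ consists of Dirac measures of weight~$4(1+2\n) E \chi_0$ at~$p_0=\pm E$ and an integrable function of bounded variation. Hence, locally uniformly in~$\p$,
\[ -\pi \tau^2\, \tilde{K}(\tau,\p) = 4 (1+2\n)\, E \chi_0 \cos(E\tau) + O\big( |\tau|^{-1} \big) \:. \]
Multiplying out, for~$|t-s| \geq 1$ we obtain
\begin{align*}
-\pi (t-s)^2\, k_{uv}(t,s) &= 4 \re \int (1+2\n)\, E \chi_0\, \overline{\alpha_u}\, \alpha_v\: d\p \\
&\quad + h_1(t-s) + h_2(t) + h_3(s) + O\big( |t-s|^{-1} \big) \:.
\end{align*}
Here each~$h_i(t)$ is a sum of integrals of~$e^{\pm 2iEt}$ against functions in~$C^\infty_0(\R^{d-1} \setminus \{0\})$. Since~$\nabla E \neq 0$ on their supports, the~$h_i$ decay rapidly. This proves the bound in Definition~\ref{defadm} and the existence of the limit~\eqref{mudef}. The constant term is symmetric in~$u$ and~$v$ and drops out of~$a_{uv}$. Thus, for some~$h \in L^1(\R)$,
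\[ |a_{uv}(t,s)| \leq \frac{C}{(1+|t-s|)^{3}} + \frac{h(t)+h(s)}{(1+|t-s|)^2} \:. \]
It follows that~$N_D(a_{uv}) \leq C'/(1+D)$, so~$\V$ is admissible.

We compute the two-point function from~\eqref{Wlimit}. Let~$\hat{f}(p_0) = \int f e^{ip_0t}\,dt$ and
\[ \hat{u}_f(p_0,\p) = \alpha_u(\p)\, \hat{f}(p_0-E) + \overline{\alpha_u(-\p)}\, \hat{f}(p_0+E) \:. \]
For~$f \in C^\infty_0$, the computation in Proposition~\ref{prpmod} and Plancherel's theorem give
\[ B_f(u,v) = \delta^2\big( \overline{f} u, f v \big) = \iint \hat{K}\: \overline{\hat{u}_f}\, \hat{v}_f\: \frac{dp_0}{2\pi}\, d\p \:. \]
The outer equality extends to~$f_R$ by the approximation in the proof of Theorem~\ref{thmstate}. By residues, $\hat{f}_R(p_0)$ equals~$-4\pi R\, e^{Rp_0}$ for~$p_0<0$ and vanishes for~$p_0>0$. For~$y>0$,
\[ \hat{K}(E-y,\p) = 4 (1+\n) E \chi_0\, y + O(y^2) \:,\qquad \hat{K}(-E-y,\p) = 4\, \n\, E \chi_0\, y + O(y^2) \:. \]
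Moreover, $\int_0^\infty y\, |\hat{f}_R(-y)|^2\, dy = 4\pi^2$. The terms~$O(y^2)$ contribute~$O(1/R)$, and the products of~$\hat{f}_R(p_0-E)$ and~$\hat{f}_R(p_0+E)$ are exponentially small in~$R$. Dividing by~$2\pi$ and taking the limit gives~\eqref{twopoint}.

For~(b), let~$\H$ be the orthogonal sum of~$L^2(\R^d, (2\pi)^{-d} \hat{K}\,dp)$, of~$\C^2$ with orthonormal basis~$e,b$, and of two copies of~$L^2(\R^d)$. In the first summand we take~$a_x(p)=e^{ipx}$, so that~$\la a_x|a_y \ra=K(x-y)$. In the last two summands we take unit Gaussians~$c_x^\pm$ centered at~$x$ with~$\la c^\pm_x|c^\pm_y \ra=e^{-|x-y|^2}$. Setting~$a=(a_x+\zeta e)/\sqrt{2}$, we define
\[ F(x,\zeta) = |a\ra\la b| + |b\ra\la a| + |c_x^+\ra\la c_x^+| - \tfrac{1}{2}\, |c_x^-\ra\la c_x^-| \:. \]
This operator has the non-zero eigenvalues~$\pm\|a\|$, $1$ and~$-\frac{1}{2}$, and its trace is~$\frac{1}{2}$. The map~$F$ is a smooth embedding, because~$x$ is recovered smoothly from the third summand and~$\zeta=\sqrt{2}\, \la e|F b \ra$. The product~$F(x,\zeta)\, F(y,\zeta')$ has the eigenvalue~$\frac{1}{2}(K(x-y)+\zeta\zeta')$ twice, as well as the eigenvalues~$e^{-2|x-y|^2}$ and~$\frac{1}{4} e^{-2|x-y|^2}$. For~$\kappa=\frac{1}{4}$, the Lagrangian~\eqref{lagr} is the sum of their squares, which is~\eqref{Lex}.

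For~(c), note that~$\nabla \hat{K}$ is bounded, integrable and of bounded variation. Hence $\|\nabla \hat{K}(\cdot+h) - \nabla \hat{K}\|_2^2 \leq C|h|$, which implies~$\hat{K} \in H^s$ for all~$s<\frac{3}{2}$. If~$d=2$, we choose~$s>1$, and the Schwarz inequality gives~$K \in L^1$.
\end{proof}

\section{Outlook} \label{secoutlook}
\subsection{Consequences for the Fock Space Constructions}
The constructions in~\cite{fockbosonic, dirac, FK} are formulated for critical measures, and our results do not affect them as statements about critical measures. They show which critical measures can be meant. Under the hypotheses of Section~\ref{secvanish}, a measure with a non-trivial symplectic form is unstable, and a measure whose commutator inner product represents the scalar product is not a minimizer. If one keeps the minimality of the action, one must admit surface layer integrals of long range or fields which grow in time. In the first case, at the critical decay rate, Theorem~\ref{thmstate} provides a state on the algebra of the linearized fields of the given spacetime, whether or not this spacetime is the vacuum.

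\subsection{Open Problems}
The state of Theorem~\ref{thmstate} is quasi-free. We have not derived a nonlinear interaction of quantum fields, which would require higher variations of the action. We also have not constructed a fermionic state at the critical decay rate. Finally, the measure of Theorem~\ref{thmexample} is a minimizer on a finite-dimensional manifold of operators, in the sense of the locally compact variations of~\cite[Section~2.3]{FK}. We do not claim minimality on all of~$\F$. It remains open whether a system of Dirac type can have an inverse square tail in time. Corollary~\ref{cordirac} shows that the standard regularization does not provide a local minimizer with a non-trivial probability current.

\end{document}
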